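\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AInn}{AInn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}
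\DeclareMathOperator{\Inf}{Inf}

\title{A classification of invariant states on quantum spin chains\\ with arbitrary on-site symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two invariant states of a quantum spin chain are called equivalent if symmetric automorphisms of the two half chains make them quasi-equivalent. For a finite group, Ogata proved that pure split states are classified by a second cohomology class. We treat every on-site symmetry group, with anti-unitary elements allowed, and every invariant state. Two states are equivalent exactly when their half-chain von Neumann algebras are simultaneously and equivariantly isomorphic. Two layers of symmetric gates always realize the equivalence. For pure split states we list all the classes: each half chain carries a face of the polytope of central charges, and a second cohomology class of the group acting effectively on that face. In particular, for unitary symmetries Ogata's index is complete if and only if the effective symmetry group has finite center. We also determine the classes of all invariant factor states of a half chain.
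\end{abstract}

\section{Introduction}
By a theorem of Powers \cite{Po}, two factor representations of a UHF algebra which generate isomorphic von Neumann algebras become quasi-equivalent after an automorphism. In particular the pure state space is homogeneous. These results were extended to other $C^*$-algebras in \cite{Br,FKK1,KOS,FKK2}. Ogata \cite{O1} studied homogeneity for a quantum spin chain $\A=\A_L\otimes\A_R$ when the automorphisms have to respect both the cut and an on-site symmetry. Her theorem says that, for a finite group $G$ acting faithfully, invariant pure states with the split property are classified by an index in $H^2(G,\bT)$.

The index is also defined for time reversal \cite{O2} and for compact groups \cite{CDJ}. It classifies short-range entangled states up to symmetric local evolutions and the addition of ancillas. This was shown by Kapustin, Sopenko and Yang \cite{KSY} for finite groups, and by de Oliveira Carvalho, De Roeck and Jappens \cite{CDJ} for compact groups. Mazhar and Shapiro \cite{MS} recently proved homogeneity of invariant pure states for outer actions of finite groups, and applied it to fermion chains. These results do not decide Ogata's classification problem for continuous groups. Nor do they cover states whose half-chain algebras are of type II or III, which occur for gapless chains \cite{KMSW,LY}.

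In this paper we keep Ogata's equivalence relation and remove the assumptions on the group and on the states. The group need not be finite, faithful or unitary, and the states need not be pure or split. We show that the complete invariant is the $W^*$-dynamical system of the state, together with its two half-chain subalgebras. For pure split states we compute this invariant. The answer is in general finer than $H^2(G,\bT)$, because a conserved charge can be frozen at an extreme value.

\subsection{Setting}\label{setting}
General notation is collected in Appendix \ref{notation}, and the quoted results in Appendix \ref{facts}. Fix $V=\bC^d$ with $d\ge2$. For $\Gamma\subset\bZ$ let $\A_\Gamma=\bigotimes_{k\in\Gamma}B(V)$, and put
\[
\A=\A_{\bZ},\qquad \A_L=\A_{(-\infty,-1]},\qquad \A_R=\A_{[0,\infty)},\qquad \A_n=\A_{[0,n)}.
\]
The copy of $b\in B(V)$ at the site $k$ is written $b^{(k)}$.

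Let $G$ be a compact Lie group, possibly disconnected or finite, and let $G_+$ be an open subgroup of index $1$ or $2$. In a \emph{representation} of $G$, the elements of $G_+$ act by unitaries and the others by anti-unitaries. Likewise, in an \emph{action} of $G$ on an operator algebra, they act by linear and anti-linear $*$-automorphisms respectively. A reader interested only in unitary symmetries may take $G=G_+$.

Fix any representation $U$ of $G$ on $V$. It defines the on-site action $\tau_g=\bigotimes_k\Ad U(g)$ on each $\A_\Gamma$. A state $\omega$ is \emph{invariant} if $\omega(\tau_g(a))=\omega(a)$ for all $g$ and all self-adjoint $a$.

This setting covers every group with a projective unitary or anti-unitary representation on $V$. Indeed, we may replace the group by the closure of $\bT\,U(G)$, which is a compact Lie group. The invariant states, the fixed point algebras and the automorphisms commuting with $\tau$ are unchanged.

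\subsection{The charge polytope and actions of $G$}
Let $Z$ be the identity component of the center of $G_+$. It is a torus, and we write its character lattice $\hat Z$ additively. Decompose $V=\bigoplus_{q\in Q}V_q$ into the non-zero weight spaces of $Z$, with projections $P_q$. The \emph{charge polytope} is
\[
\Delta=\operatorname{conv}Q\subset\hat Z\otimes\mathbb R .
\]
Faces are non-empty, and $\Delta$ itself counts as a face. For a face $F$ set
\[
P_F=\sum_{q\in Q\cap F}P_q,\qquad V_F=P_FV .
\]
The group $G$ permutes the $V_q$ through linear maps of $\hat Z$. We call $F$ \emph{invariant} if $V_F$ is $G$-invariant. This is automatic when $G=G_+$.

For an invariant face $F$, let $G_F$ be the quotient of $G$ which acts faithfully on $B(V_F)$, and let $G_{F,+}$ be the image of $G_+$. Thus $G_\Delta$ is the effective symmetry group of the chain, and every $G_F$ is a quotient of it. Put
\[
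\R_F=\ell^2\otimes L^2(G_F).
\]
Here $G_F$ acts by left translation, followed by complex conjugation outside $G_{F,+}$.

\begin{defn}
Two actions of $G_F$ on von Neumann algebras are \emph{stably conjugate} if they become conjugate after tensoring with $B(\R_F)$. We denote by $\E_F$ the set of stable conjugacy classes of actions of $G_F$ on injective factors.
\end{defn}

Let $H^2(G_F,\bT)$ be the Borel cohomology group, where elements outside $G_{F,+}$ act on $\bT$ by conjugation. An action on a type I factor is implemented by a projective representation. Taking its cohomology class identifies the type I part of $\E_F$ with $H^2(G_F,\bT)$ (Corollary \ref{typeI}). We write $\Inf:H^2(G_F,\bT)\to H^2(G_\Delta,\bT)$ for the inflation map.

\subsection{Half-chain systems and their invariants}
\begin{defn}
A \emph{half-chain system} $(M,\alpha,\pi)$ consists of a von Neumann algebra $M$, an action $\alpha$ of $G$ on $M$, and an equivariant unital $*$-homomorphism $\pi:\A_R\to M$ with $\sigma$-weakly dense range. It is \emph{factorial} if $M$ is a factor. We use the same terms for $\A_L$, by reflection.
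\end{defn}

Put $M_{[n]}=\pi(\A_{[n,\infty)})''$. Then $M_{[n]}=\pi(\A_n)'\cap M$ and $M\cong\A_n\otimes M_{[n]}$. After a shift, $M_{[n]}$ is again a half-chain system, which we call a \emph{tail} of $M$.

Suppose that $M$ is a factor, so that $\bigcap_nM_{[n]}=\bC1$. For a projection $P\in B(V)$, the projections $\bigvee_{k\ge n}\pi(P^{(k)})$ then decrease to $0$ or to $1$. In the second case we call $P$ \emph{recurrent}. If a sum of mutually orthogonal projections is recurrent, then so is one of the summands, because a supremum of commuting projections is at most their sum. In particular some $P_q$ is recurrent. For a face $F$ put
\[
p_F=\bigwedge_{k\ge0}\pi(P_F^{(k)}).
\]

\begin{defn}
The \emph{face} of a factorial system is the smallest face $F$ containing every $q$ for which $P_q$ is recurrent. Its \emph{edge action} is the restriction of $\alpha$ to $p_FMp_F$. Its \emph{edge class} is the class of the edge action in $\E_F$.
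\end{defn}

The face is invariant, since $G$ preserves recurrence, and $p_F\ne0$ by Lemma \ref{face}. For $a\in\A_n$ the element $p_F\pi(a)p_F$ depends only on the compression of $a$ to $V_F^{\otimes n}$. So the edge action does factor through $G_F$.

\begin{defn}
A \emph{Gibbs state} is a product state $\rho^{\otimes\infty}$ on $\A_R$ with density matrix
\begin{equation}\label{gibbs}
\rho=\sum_{q\in Q\cap F}e^{h(q)}P_q ,
\end{equation}
where $F$ is a face and $h$ is a real affine function. A factorial system is \emph{Gibbs} if some Gibbs state is $\pi$-normal.
\end{defn}

Passing to a tail changes neither the face nor whether the system is Gibbs.

Let $\omega$ be an invariant state on $\A$, with GNS representation $\pi_\omega$. The group $G$ acts on $M_\omega=\pi_\omega(\A)''$, and $M_{\omega,\varsigma}=\pi_\omega(\A_\varsigma)''$ is a half-chain system for $\varsigma=L,R$. If $\omega$ is a factor state, both systems are factorial. We then denote their faces by $F_{\omega,\varsigma}$ and their edge classes by $e_{\omega,\varsigma}$.

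A pure state is \emph{split} if $M_{\omega,R}$ is of type I. Equivalently, $\pi_\omega$ is a tensor product of irreducible representations of $\A_L$ and $\A_R$. Following \cite{O1}, we write $SPG(\A)$ for the set of invariant pure split states. Ogata's index $c_{\omega,R}\in H^2(G_\Delta,\bT)$ is the class of the action on $M_{\omega,R}$.

\subsection{Main Theorems}
The set $\AInn^G(\A_\varsigma)$ consists of the automorphisms of $\A_\varsigma$ of the form $\lim_{t\to\infty}\Ad w(t)$, pointwise in norm, where $w:[0,\infty)\to\U(\A_\varsigma^G)$ is norm-continuous and $w(0)=1$.

\begin{defn}[\cite{O1}]
For invariant states on $\A$, we write $\omega_0\sim\omega_1$ if
\begin{equation}\label{qe}
\omega_1\ \text{ is quasi-equivalent to }\ \omega_0\circ(\Xi_L\otimes\Xi_R)
\end{equation}
for some $\Xi_L\in\AInn^G(\A_L)$ and $\Xi_R\in\AInn^G(\A_R)$.
\end{defn}

A \emph{block automorphism} of $\A_\varsigma$ is one of the form $\bigotimes_j\Ad w_j$, where $w_j\in\U(\A_{I_j}^G)$ and the finite intervals $I_j$ partition the half chain.

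\begin{thm}\label{main}
For arbitrary invariant states $\omega_0,\omega_1$ on $\A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\omega_0\sim\omega_1$.
\item[(ii)] \eqref{qe} holds for some automorphisms $\Xi_L,\Xi_R$ commuting with $\tau$.
\item[(iii)] There is an equivariant isomorphism $M_{\omega_0}\to M_{\omega_1}$ which maps $M_{\omega_0,\varsigma}$ onto $M_{\omega_1,\varsigma}$ for $\varsigma=L,R$.
\item[(iv)] \eqref{qe} holds with each $\Xi_\varsigma$ a product of two block automorphisms.
\end{enumerate}
\end{thm}

For split states the classes can be listed. For an invariant face $F$, put $H_F=H^2(G_F,\bT)$ if $\dim V_F\ge2$, and let $H_F$ be its trivial subgroup if $\dim V_F=1$.

\begin{thm}\label{split}
The map $\omega\mapsto(F_{\omega,L},e_{\omega,L},F_{\omega,R},e_{\omega,R})$ induces a bijection from $SPG(\A)/\!\sim$ onto the set of all $(F_L,e_L,F_R,e_R)$ such that $F_\varsigma$ is an invariant face, $e_\varsigma\in H_{F_\varsigma}$, and
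\begin{equation}\label{glue}
\Inf(e_L)\Inf(e_R)=1 .
\end{equation}
Ogata's index is $c_{\omega,R}=\Inf(e_{\omega,R})$.
\end{thm}

\begin{cor}\label{complete}
The index $c_{\omega,R}$ takes every value in $H^2(G_\Delta,\bT)$. It is a complete invariant on $SPG(\A)$ if and only if $\Delta$ has no proper invariant face. For $G=G_+$, this holds if and only if $G_\Delta$ has finite center.
\end{cor}

\begin{ex}
For finite $G$ the polytope is a point. We recover \cite[Theorem 1.11]{O1} and extend it to time reversal. The index is also complete for $G_\Delta=SO(3)$ and $G_\Delta=O(2)$.

For a non-trivial action of $U(1)$ the polytope is an interval, with three faces. There are nine classes, although $H^2(U(1),\bT)$ is trivial.

For $G=U(2)$ on $V=\bC\oplus\bC^2$, the group $H^2(G_\Delta,\bT)$ is again trivial. However, the face with $V_F=\bC^2$ has $G_F=SO(3)$ and $H_F=\bZ_2$. There are sixteen classes. So even the faces together with Ogata's index do not form a complete invariant.
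\end{ex}

Beyond the split property, $\E_\Delta$ takes the place of the cohomology group. Let $HG(\A)$ be the set of invariant pure states which satisfy Haag duality, $M_{\omega,L}=M_{\omega,R}'$, and whose two half-chain systems have face $\Delta$ and are not Gibbs. If $\Delta$ is a point, the only Gibbs state is the trace. The conditions on the two systems then say only that both factors are infinite.

\begin{thm}\label{haag}
The map $\omega\mapsto e_{\omega,R}$ induces a bijection from $HG(\A)/\!\sim$ onto $\E_\Delta$.
\end{thm}

The classes of all factorial half-chain systems are given in Theorem \ref{half}. We do not classify the actions on factors of type II and III themselves. Also, the intervals in a block automorphism have no uniform bound on their length. As in \cite{O1}, and unlike \cite{KSY,CDJ}, the equivalence is therefore not required to come from a local evolution of finite duration.

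The proof runs as follows. In Section \ref{irr} we show that the face controls which representations of $G_+$ occur in a covariant representation. This replaces \cite[Theorem 2.4]{O1}, according to which all of them occur when $G$ is finite. In Section \ref{fixed} we show that the fixed point algebra of a factorial system is properly infinite unless the system is Gibbs. These two results allow us to compare projections. In Section \ref{homog} we deduce, using Connes' $2\times2$ matrix trick \cite{C1}, that any two equivariant embeddings of $\A_R$ with the same weak closure are conjugate on every $\A_n$. The intertwining argument of Powers and Bratteli \cite{Po,Br} then gives homogeneity. Section \ref{edge} treats the edge class, and Section \ref{proofs} completes the proofs.

For the $C^*$-algebraic theory of product type actions, see \cite{HR,Han}. Faces of weight polytopes already appear in Handelman's study \cite{Han} of their fixed point algebras.

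\section{Irreducible components in covariant representations}\label{irr}
Throughout this section, $(M,\alpha,\pi)$ is a factorial half-chain system. We say that $x\in M$ has \emph{charge} $\chi\in\hat Z$ if $\alpha_z(x)=\chi(z)x$ for $z\in Z$, and similarly in $\A_R$.

\begin{lem}\label{face}
Let $F$ be any face, and let $\ell$ be a linear functional whose set of minimizers on $\Delta$ is $F$.
\begin{enumerate}
\item[(1)] $p_F\neq0$ if and only if $F$ contains the face of the system.
\item[(2)] $p_F$ is the largest projection $p\in M$ such that $xp=0$ whenever $x\in M$ has a charge $\chi$ with $\ell(\chi)<0$.
\end{enumerate}
Hence the face and the edge action depend only on $(M,\alpha)$, and not on $\pi$.
\end{lem}
\begin{proof}
(1) If $P_q$ is recurrent and $q\notin F$, then $p_F\le1-\bigvee_k\pi(P_q^{(k)})=0$. If there is no such $q$, then $1-P_F$ is not recurrent. So $p'=\bigwedge_{k\ge n}\pi(P_F^{(k)})$ is non-zero for some $n$, and $p_F=P_F^{\otimes n}\otimes p'\ne0$ in $\A_n\otimes M_{[n]}$.

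(2) The normal map $\int_Z\overline{\chi(z)}\alpha_z\,dz$ preserves each $\pi(\A_n)$. Hence an element of charge $\chi$ is a $\sigma$-weak limit of elements $\pi(a)$ with $a$ local of charge $\chi$. On $V_F^{\otimes n}$ the functional $\ell$ of the total weight takes its minimal value. So $aP_F^{\otimes n}=0$ if $a\in\A_n$ and $\ell(\chi)<0$, and $p_F$ has the stated property.

Conversely, let $p$ have this property. Apply it to $x=\pi(|v\rangle\langle w|^{(k)})$, with weight vectors $v\in V_F$ and $w\perp V_F$. This gives $p\le\pi(P_F^{(k)})$ for every $k$.
\end{proof}

\begin{notation}
For a representation $\K$ of $G_+$, let $\Sp\K$ be the set of classes of irreducible representations occurring in $\K$. Note that $\Sp(\K\otimes\K')$ depends only on $\Sp\K$ and $\Sp\K'$, and is monotone in both.

A \emph{covariant representation} of a von Neumann algebra with an action of $G$ is a normal unital representation, together with a representation of $G_+$ which implements the action of $G_+$. We denote it by its Hilbert space.
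\end{notation}

\begin{lem}\label{recur}
Let $W\subset V$ be an irreducible $G_+$-subspace whose projection $P$ is recurrent. Then $\Sp(V\otimes\bar W\otimes\K)\subset\Sp\K$ for every covariant representation $\K$ of $M$.
\end{lem}
\begin{proof}
For $k\ge n$ put $r_{n,k}=\prod_{n\le j<k}(1-\pi(P^{(j)}))$. The projections $r_{n,k}\pi(P^{(k)})$, $k\ge n$, are mutually orthogonal, and their sum is $1$ by recurrence. Hence
\[
\Phi_n(b)=\sum_{k\ge n}r_{n,k}\pi(b^{(k)}),\qquad b\in B(W)=PB(V)P,
\]
defines a unital $G_+$-equivariant $*$-homomorphism into $M_{[n]}$. Any pointwise $\sigma$-weak limit point of $(\Phi_n)$ has values in $\bigcap_nM_{[n]}=\bC1$, so it is an invariant state on $B(W)$. Since $W$ is irreducible, we get $\Phi_n(b)\to(\Tr b/\dim W)1$.

Let $Y\subset\K$ be a finite-dimensional invariant subspace, and identify $V\otimes\bar W$ with $B(V)P$. Define an intertwiner
\[
T_n:B(V)P\otimes Y\to\bigoplus_{k\ge n}\K,\qquad T_n(x\otimes\xi)=\big(r_{n,k}\pi(x^{(k)})\xi\big)_{k\ge n}.
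\]
It satisfies
\[
\langle T_n(x\otimes\xi),T_n(y\otimes\eta)\rangle=\langle\xi,\Phi_n(x^*y)\eta\rangle\longrightarrow\frac{\Tr(x^*y)}{\dim W}\langle\xi,\eta\rangle .
\]
The domain is finite-dimensional, so $T_n$ is injective for large $n$. Thus $\Sp(V\otimes\bar W\otimes Y)\subset\Sp\K$ for every $Y$.
\end{proof}

\begin{thm}\label{spec}
Let $F$ be the face of the system. For every covariant representation $\K$ of $M$,
\[
\Sp(V\otimes\bar V_F\otimes\K)=\Sp\K=\Sp(\R_F\otimes\K).
\]
\end{thm}
\begin{proof}
Let $\Sigma$ be the class of finite-dimensional representations $X$ of $G_+$ with $\Sp(X\otimes\K)\subset\Sp\K$. It contains the trivial representation, and is closed under direct sums, tensor products and subrepresentations. For each recurrent $P_q$, choose an irreducible subspace of $V_q$ with recurrent projection. Let $W$ be the direct sum of these subspaces. By Lemma \ref{recur}, $V\otimes\bar W\in\Sigma$. So $X=V_F\otimes\bar W$ and all $X_q=V_q\otimes\bar W$ belong to $\Sigma$, as do their determinants. We claim that $\bar X\in\Sigma$.

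For a finite-dimensional representation $Y$, let $b(Y)=(\dim Y)^{-1}\det Y|_Z\in\hat Z\otimes\mathbb Q$ be its mean weight. The point $b(W)$ is a convex combination of all the recurrent $q$, with positive coefficients. It therefore lies in the relative interior of $F$. For small rational $\varepsilon>0$, the point $b(W)-\varepsilon(b(V_F)-b(W))$ is a rational point of $F$, hence a rational convex combination $\sum_qt_qq$. This means
\[
\varepsilon\,b(X)+\sum_qt_q\,b(X_q)=0 .
\]
So there are integers $m\ge1$ and $m_q\ge0$ such that the character $(\det X)^m\prod_q(\det X_q)^{m_q}$ is trivial on $Z$. By Fact \ref{groups}(2), we may multiply the exponents by a common integer and make it trivial on $G_+$. Then
\[
(\det X)^{-1}=(\det X)^{m-1}\prod_q(\det X_q)^{m_q}\in\Sigma .
\]
The claim follows from $\bar X\cong\Lambda^{\dim X-1}X\otimes(\det X)^{-1}$.

Since $\bar W\otimes W$ contains the trivial representation, $V\otimes\bar V_F$ is contained in $(V\otimes\bar W)\otimes\bar X$. So it belongs to $\Sigma$. Then so does $V_F\otimes\bar V_F$, and by Fact \ref{groups}(1) so does every irreducible representation of $G_{F,+}$. This gives two inclusions. The reverse ones hold because $V\otimes\bar V_F$ and $\R_F$ contain the trivial representation.
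\end{proof}

\section{Fixed point algebras}\label{fixed}
In the next two lemmas, $N$ is any von Neumann algebra with an action $\alpha$ of $G$, and $f_0,f_1\in N^G$ are projections. The first lemma takes care of the anti-unitary elements.

\begin{lem}\label{descent}
If $f_0$ and $f_1$ are equivalent in $N^{G_+}$, they are equivalent through a partial isometry in $N^G$.
\end{lem}
\begin{proof}
Assume $G\ne G_+$. The elements outside $G_+$ induce one anti-linear involution $x\mapsto\bar x$ of $N^{G_+}$, whose fixed points form $N^G$. Take $s\in N^{G_+}$ with $s^*s=f_0$ and $ss^*=f_1$. Then $c=s^*\bar s$ is a unitary of $f_0N^{G_+}f_0$, and $\bar s=sc$. The map $x\mapsto\bar x^*$ is a linear normal $*$-anti-automorphism which fixes $c$. So it fixes every bounded Borel function of $c$, and in particular a unitary square root $r$. Thus $\bar r=r^*$ and $\overline{sr}=scr^*=sr$.
\end{proof}

\begin{lem}\label{compare}
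Suppose that $\Sp(f_0\cH)=\Sp(f_1\cH)$ for every covariant representation $\cH$ of $N$. Then $f_0$ and $f_1$ have the same central support in $N^{G_+}$. If both are properly infinite in $N^{G_+}$, they are equivalent in $N^G$.
\end{lem}
\begin{proof}
Suppose that a central projection $z$ of $N^{G_+}$ satisfies $zf_1=0$ and $zf_0\ne0$. Take a $G_+$-invariant normal state with value $1$ on $zf_0$, and let $(\cH,\Omega)$ be its GNS representation. The space of $G_+$-fixed vectors is the closure of $N^{G_+}\Omega$, which lies in $z\cH$. So the trivial representation occurs in $f_0\cH$ but not in $f_1\cH$, a contradiction. By symmetry the central supports agree. The last statement follows from Fact \ref{vn} and Lemma \ref{descent}.
\end{proof}

\begin{cor}\label{typeI}
Let $F$ be an invariant face. If $\cL_0,\cL_1$ are non-zero projective representations of $G_F$ with the same cocycle, then $\cL_0\otimes\R_F\cong\cL_1\otimes\R_F$. Consequently the cohomology class identifies the type I part of $\E_F$ with $H^2(G_F,\bT)$.
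\end{cor}
\begin{proof}
Let $\lambda$ be an irreducible projective representation of $G_{F,+}$ with the restricted cocycle. Then $\bar\lambda\otimes\cL_i$ is a genuine representation, so $\bar\lambda\otimes\cL_i\otimes\R_F$ has an infinite-dimensional space of fixed vectors. Thus every such $\lambda$ has infinite multiplicity in both $\cL_i\otimes\R_F$, and these are equivalent over $G_{F,+}$. Now apply Lemma \ref{descent} to the algebra of all bounded operators on their direct sum. The second statement follows from Fact \ref{proj}.
\end{proof}

We now determine when the fixed point algebra has a trace. The reduction to product states is the argument of St{\o}rmer \cite{St} and Price \cite{Pr}; see also \cite{Han}.

\begin{prop}\label{dich}
Let $(M,\alpha,\pi)$ be a factorial half-chain system. If it is Gibbs, then exactly one Gibbs state is $\pi$-normal, and this state gives the only normal tracial state of $M^{G_+}$. Otherwise $M^{G_+}$ is properly infinite.
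\end{prop}
\begin{proof}
Let $E=\int_{G_+}\alpha_g\,dg$. Applying $E$ shows that $\pi(\A_R^{G_+})$ is dense in $M^{G_+}$. For $\rho$ as in \eqref{gibbs}, the operator $\rho^{\otimes n}$ is a function of the total weight, so it commutes with $\A_n^{G_+}$. Hence a $\pi$-normal Gibbs state is of the form $t\circ E\circ\pi$, with $t$ a normal tracial state of $M^{G_+}$.

Conversely, let $t$ be any normal tracial state of $M^{G_+}$. It suffices to show that $\varphi=t\circ E\circ\pi$ is a Gibbs state which is determined by $\pi$.

The state $\varphi$ is invariant under $G_+$ and under $\Ad w$ for $w\in\U(\A_R^{G_+})$. In particular it is invariant under finite permutations of the sites. Let $\rho$ be its one-site density matrix. For $b\in B(V)$, every $\sigma$-weak limit point of $\pi(b^{(k)})$ is a scalar. Evaluating $t\circ E$, we find $\pi(b^{(k)})\to\Tr(\rho b)1$. So $\rho$ is determined by $\pi$. For $a\in\A_n$ we get
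\[
\varphi(ab^{(n)})=\lim_k\varphi(ab^{(k)})=\varphi(a)\Tr(\rho b).
\]
Thus $\varphi=\rho^{\otimes\infty}$. Moreover $\rho$ commutes with $U(G_+)$, and $\rho^{\otimes n}$ commutes with $\A_n^{G_+}$.

Write $V=\bigoplus_iW_i$, where $W_i$ is $G_+$-irreducible of dimension $d_i$ and weight $q_i$, and $\rho$ is the scalar $r_i$ on $W_i$. We claim that for non-negative rationals $a_i,b_i$,
\begin{equation}\label{toric}
\sum_ia_i=\sum_ib_i,\quad\sum_ia_iq_i=\sum_ib_iq_i\quad\Longrightarrow\quad\prod_ir_i^{a_i}=\prod_ir_i^{b_i},
\end{equation}
where $0^0=1$. After rescaling, all $a_i/d_i$ and $b_i/d_i$ are integers. The characters $\prod_i(\det W_i)^{a_i/d_i}$ and $\prod_i(\det W_i)^{b_i/d_i}$ agree on $Z$. After rescaling again they agree on $G_+$, by Fact \ref{groups}(2). So the subspaces $\bigotimes_iW_i^{\otimes a_i}$ and $\bigotimes_iW_i^{\otimes b_i}$ of $V^{\otimes n}$, $n=\sum_ia_i$, contain equivalent invariant lines. An element of $\A_n^{G_+}$ maps one line onto the other. Hence $\rho^{\otimes n}$ has the same eigenvalue on both, which is \eqref{toric}.

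Let $F$ be the smallest face containing all $q_i$ with $r_i>0$. The average of these $q_i$ lies in the relative interior of $F$. For any $q_j\in F$, this average is therefore also a rational convex combination in which the index $j$ has a positive coefficient. By \eqref{toric}, $r_j>0$. So $r_j>0$ exactly when $q_j\in F$.

By \eqref{toric} again, the numbers $\log r_j$ satisfy every rational affine relation among these $q_j$. The rational relations span the real ones. Hence $\log r_j=h(q_j)$ for an affine function $h$.
\end{proof}

\begin{rem}\label{gibbsrem}
If the Gibbs state \eqref{gibbs} is $\pi$-normal, then evaluating it on $\bigvee_{k\ge n}\pi(P_q^{(k)})$ shows that the face of the system is $F$.

A system whose face has $\dim V_F=1$ is Gibbs and of type I, since a normal state supported by $p_F$ restricts to the pure state $P_F^{\otimes\infty}$. A type I system with $\dim V_F\ge2$ is not Gibbs. Otherwise the density operator $D\in M$ of the Gibbs state would factor as $\rho^{\otimes n}\otimes D_n$ for every $n$, and $\|D\|\le\|\rho\|^n\to0$.
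\end{rem}

\section{Homogeneity}\label{homog}
This section proves the following equivariant form of Powers' theorem. The algebra $M$ need not be a factor.

\begin{prop}\label{powers}
Let $(M,\alpha,\pi_0)$ and $(M,\alpha,\pi_1)$ be half-chain systems with the same $M$ and $\alpha$. Then there are $v\in\U(M^G)$ and a product $\Xi$ of two block automorphisms such that
\[
\pi_1=\Ad v\circ\pi_0\circ\Xi .
\]
\end{prop}

The main step is conjugacy on finite intervals.

\begin{lem}\label{local}
In the situation of Proposition \ref{powers}, for every $n$ there is $v\in\U(M^G)$ with $\Ad v\circ\pi_0=\pi_1$ on $\A_n$.
\end{lem}
\begin{proof}
Let $G$ act entrywise on $\Mat_2(M)$. Embed $\A_n$ by $a\mapsto\pi_0(a)\oplus\pi_1(a)$, and let $N$ be the relative commutant of the image. Then $\Mat_2(M)\cong\A_n\otimes N$ equivariantly. The diagonal matrix units $f_0,f_1$ belong to $N^G$, and $f_iNf_i$ is the tail $\pi_i(\A_{[n,\infty)})''$. A partial isometry in $N^G$ from $f_0$ to $f_1$ has a single non-zero entry, and this entry is the required $v$. By Lemma \ref{descent}, it suffices to prove that $f_0$ and $f_1$ are equivalent in $\N=N^{G_+}$. So we may assume $G=G_+$.

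\emph{Case 1: $M$ is a factor.} By Lemma \ref{face} the two systems have the same face $F$, and hence so do their tails. Let $\cH$ be a covariant representation of $N$. Then $V^{\otimes n}\otimes\cH$ is a covariant representation of $\Mat_2(M)$. The off-diagonal matrix units are invariant, so
\[
V^{\otimes n}\otimes f_0\cH\cong V^{\otimes n}\otimes f_1\cH
\]
as representations of $G$. On the other hand, Theorem \ref{spec}, applied $n$ times to the tail $f_iNf_i$, gives
\[
\Sp(f_i\cH)=\Sp\big(\bar V_F^{\otimes n}\otimes V^{\otimes n}\otimes f_i\cH\big).
\]
Therefore $\Sp(f_0\cH)=\Sp(f_1\cH)$. By Lemma \ref{compare}, $f_0$ and $f_1$ have the same central support in $\N$. It equals $1$, because $f_0+f_1=1$.

Suppose that $M^G$ has no normal tracial state. By Proposition \ref{dich}, neither system is Gibbs, so neither tail is. Thus $f_0$ and $f_1$ are properly infinite in $\N$, and they are equivalent.

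Suppose that $M^G$ has a normal tracial state $t$. Then $\Tr\otimes t$ restricts to a finite normal trace $\tilde t$ on $\N\subset\Mat_2(M^G)$, with $\tilde t(f_0)=\tilde t(f_1)=1$. Let $z$ be its support, which is central in $\N$. By Proposition \ref{dich}, $\tilde t$ gives the only normal tracial state of $f_i\N f_i$. Hence $zf_i\N f_i$ is a factor, and $(1-z)f_i$ is zero or properly infinite. Since $f_0$ has central support $1$, the algebra $z\N$ is a finite factor. In it, $zf_0$ and $zf_1$ have equal traces, so they are equivalent. The projections $(1-z)f_0$ and $(1-z)f_1$ are equivalent by Fact \ref{vn}.

\emph{Case 2: $G$ acts ergodically on the center of $M$.} By Fact \ref{ind}(1), $(M,\alpha)$ is induced from an action $\beta$ of a closed subgroup $H$ on a factor $M^\circ$. For local $a$, the left translates of $\pi_i(a)\in L^\infty(G)\otimes M^\circ$ span a finite-dimensional space. So $\pi_i(a)$ is a norm-continuous function on $G$, and by density this holds for all $a\in\A_R$. Evaluation at the identity gives $H$-equivariant homomorphisms $\pi_i^\circ:\A_R\to M^\circ$ with
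\[
\pi_i(a)(g)=\pi_i^\circ(\tau_g^{-1}(a)).
\]

It follows that $M\subset L^\infty(G)\otimes\pi_i^\circ(\A_R)''$. The algebra $M$ contains the continuous functions $g\mapsto\int_Hf(gh)\beta_h(y)\,dh$, for $f\in C(G)$ and $y\in M^\circ$. Their values at the identity are $\sigma$-weakly dense in $M^\circ$. Hence $\pi_i^\circ$ has dense range.

Case 1 for the group $H$ now gives a $\beta$-invariant unitary $v\in M^\circ$ with $\Ad v\circ\pi_0^\circ=\pi_1^\circ$ on $\A_n$. The constant function $v$ belongs to $M^G$. It has the required property because $\A_n$ is $\tau$-invariant.

\emph{Case 3: the general case.} Represent $M$ faithfully and covariantly, with implementing representation $u$. The abelian algebra $M\cap M'\cap u(G)'$ commutes with $M$ and $u(G)$. Diagonalizing it, we write
\[
M=\int^\oplus M_x\,dx,\qquad u=\int^\oplus u_x\,dx,\qquad\pi_i=\int^\oplus\pi_{i,x}\,dx .
\]
By Fact \ref{ind}(2), for almost every $x$ the triples $(M_x,\Ad u_x,\pi_{i,x})$ are half-chain systems and $M_x\cap M_x'\cap u_x(G)'=\bC1$. Moreover $\N$ is the direct integral of the algebras $\N_x$ formed from these systems. By Case 2, $f_0$ and $f_1$ are equivalent in almost every $\N_x$. Hence they are equivalent in $\N$.
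\end{proof}

\begin{lem}\label{dense}
For a half-chain system $(M,\alpha,\pi)$, every $v\in\U(M_{[n]}^G)$ is a strong limit of unitaries $\pi(w)$ with $w\in\bigcup_m\U(\A_{[n,m)}^G)$.
\end{lem}
\begin{proof}
By the Kaplansky density theorem, there is a bounded sequence $a_j\in\bigcup_m\A_{[n,m)}$ with $\pi(a_j)\to v$ $*$-strongly. Averaging over $G$ preserves this convergence, so we may take $a_j$ invariant. After adding small real scalars, each $a_j$ is invertible. Then $w_j=a_j|a_j|^{-1}$ is an invariant local unitary. Since $\pi(|a_j|)\to1$ strongly, $\pi(w_j)-\pi(a_j)=\pi(w_j)(1-\pi(|a_j|))$ tends to $0$ strongly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{powers}]
Fix a complete metric on the Polish group $\U(M^G)$. We modify two homomorphisms $\sigma_0,\sigma_1$ in turn. Start with $\sigma_i=\pi_i$, $n_0=0$, $n_1=1$ and $y_{-2}=y_{-1}=1$.

Before step $k=0,1,2,\dots$, both $(M,\alpha,\sigma_i)$ are half-chain systems, and $\sigma_0=\sigma_1$ on $\A_{n_k}$. Let $i\in\{0,1\}$ be the parity of $k$. By Lemma \ref{local} there is $v'\in\U(M^G)$ with $\Ad v'\circ\sigma_i=\sigma_{1-i}$ on $\A_{n_{k+1}}$. This $v'$ commutes with $\sigma_i(\A_{n_k})$. So by Lemma \ref{dense} we can choose $n_{k+2}>n_{k+1}$ and $w_k\in\U(\A^G_{[n_k,n_{k+2})})$ such that
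\[
y_k=v'\sigma_i(w_k)^*y_{k-2}
\]
has distance less than $2^{-k}$ from $y_{k-2}$. Replace $\sigma_i$ by
\[
\Ad v'\circ\sigma_i=\Ad\big(v'\sigma_i(w_k)^*\big)\circ\sigma_i\circ\Ad w_k .
\]
The two maps now agree on $\A_{n_{k+1}}$, and by induction
\[
\sigma_i=\Ad y_k\circ\pi_i\circ\Ad(w_iw_{i+2}\cdots w_k).
\]

The unitaries $w_i,w_{i+2},w_{i+4},\dots$ are supported on disjoint intervals, so they define a block automorphism $\gamma_i$. The sequence $y_i,y_{i+2},\dots$ converges to some $v_i\in\U(M^G)$. Taking limits on local elements, we obtain
\[
\Ad v_0\circ\pi_0\circ\gamma_0=\Ad v_1\circ\pi_1\circ\gamma_1 .
\]
Put $v=v_1^*v_0$ and $\Xi=\gamma_0\circ\gamma_1^{-1}$.
\end{proof}

It remains to join block automorphisms to the identity. Some care is needed when $G\ne G_+$, because $\U(\A_I^G)$ can then be disconnected.

\begin{lem}\label{block}
Products of block automorphisms belong to $\AInn^G(\A_R)$.
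\end{lem}
\begin{proof}
Since paths can be multiplied, it suffices to treat one $\gamma=\bigotimes_{j\ge1}\Ad w_j$, with $w_j\in\U(\A^G_{[m_{j-1},m_j)})$ and $m_0=0$. Let $x_j=w_1\cdots w_j$, with $x_0=1$. Let $x_j'$ be the translate of $x_j$ by $m_j$, and put $y_j=x_j(x_j')^*$. Then $\Ad y_j=\gamma$ on $\A_{m_j}$, and
\[
y_j^*y_{j+1}=x_j'w_{j+1}(x_{j+1}')^*\in\U(\A_I^G),\qquad I=[m_j,2m_{j+1}).
\]
The algebra $\A_I^G$ is a finite-dimensional real $C^*$-algebra. So its unitary group is a product of orthogonal, unitary and symplectic groups, and its group of components is abelian. The element $x_{j+1}'$ is the product of a translate of $x_j'$ and a translate of $w_{j+1}$. These translations are implemented by permutations of the sites of $I$, which lie in $\U(\A_I^G)$. Hence $y_j^*y_{j+1}$ is joined to $1$ by a path $c_j:[0,1]\to\U(\A_I^G)$, with $c_j(0)=1$.

Set $w(t)=y_jc_j(t-j)$ for $t\in[j,j+1]$. This path is continuous, $w(0)=1$, and $\Ad w(t)=\gamma$ on $\A_{m_j}$ for $t\ge j$.
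\end{proof}

\section{Classification of factorial half-chain systems}\label{edge}
Two half-chain systems are \emph{equivalent} if $\pi_1=\theta\circ\pi_0\circ\Xi$ for an isomorphism $\theta:M_0\to M_1$ and some $\Xi\in\AInn^G(\A_R)$. By Proposition \ref{powers} and Lemma \ref{block}, this holds exactly when $(M_0,\alpha_0)$ and $(M_1,\alpha_1)$ are conjugate.

\begin{thm}\label{half}
The equivalence classes of factorial half-chain systems form two disjoint families.
\begin{enumerate}
\item[(1)] There is one Gibbs class for each $G$-invariant Gibbs state.
\item[(2)] The face and the edge class give a bijection from the remaining classes onto the set of pairs $(F,e)$, where $F$ is an invariant face with $\dim V_F\ge2$ and $e\in\E_F$.
\end{enumerate}
\end{thm}

We first recover a system from its edge action.

\begin{lem}\label{recover}
Let $(M,\alpha,\pi)$ be factorial and not Gibbs, with face $F$. Put
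\[
\cS_F=\R_F\otimes\bigoplus_{n\ge0}(V\otimes\bar V_F)^{\otimes n}.
\]
Then $M\cong p_FMp_F\otimes B(\cS_F)$ equivariantly.
\end{lem}
\begin{proof}
In $N=M\otimes B(\cS_F)$ take $f_0=1\otimes|\xi\rangle\langle\xi|$, with $\xi$ an invariant unit vector, and $f_1=p_F\otimes1$. Both are properly infinite in $N^{G_+}$. For $f_0$ this is Proposition \ref{dich}, and for $f_1$ it is due to the factor $\ell^2$.

A covariant representation of $N$ has the form $\K\otimes\cS_F$, with $\K$ a covariant representation of $M$. By Lemma \ref{compare}, it suffices to show $\Sp(p_F\K\otimes\cS_F)=\Sp\K$. The inclusion $\subset$ follows from Theorem \ref{spec}. Since $M$ is a factor, the subspaces $\pi(\A_nP_F^{\otimes n})p_F\K$ have dense span in $\K$. Each is an equivariant image of $(V\otimes\bar V_F)^{\otimes n}\otimes p_F\K$, and this gives the other inclusion.
\end{proof}

Next we realize every edge class. The proof adapts Haagerup's argument \cite{Haa} that a properly infinite injective algebra is hyperfinite.

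\begin{prop}\label{realize}
Let $K=G_\Delta$ act on an injective factor $C$, and give $M=C\otimes B(\R_\Delta)$ the product action $\alpha$. Then there is $\pi$ such that $(M,\alpha,\pi)$ is a half-chain system. This system has face $\Delta$ and is not Gibbs.
\end{prop}
\begin{proof}
\emph{Step 1: a model for $\R_\Delta$.} Put the totally antisymmetric unit vector of $V^{\otimes d}$ on each block $[jd,(j+1)d)$. This gives an invariant pure state of $\A_R$. Let $(\cL,\pi_*)$ be its GNS representation, with the canonical representation of $K$. Each $(1-P_q)^{\otimes d}$ annihilates the antisymmetric vector, so every $P_q$ is recurrent and the face is $\Delta$.

By Theorem \ref{spec}, every irreducible representation of $K_+=G_{\Delta,+}$ occurs in $\cL$. The multiplicities are infinite, by Remark \ref{gibbsrem} and Proposition \ref{dich}. So $\cL\cong\R_\Delta$ over $K_+$, and hence over $K$ by Lemma \ref{descent}. We identify $M$ with $C\otimes B(\cL)$ and put $\pi_0=1\otimes\pi_*$. Let $M$ act on $\K=\cH_C\otimes\cL$, where $\cH_C$ is the GNS space of a faithful invariant normal state of $C$.

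\emph{Step 2: approximation of the identity map.} Let $M_c$ be the $\sigma$-weakly dense $C^*$-subalgebra of elements with norm-continuous orbits. We show that the inclusion $M_c\to M$ lies in the pointwise $\sigma$-weak closure of the maps
\begin{equation}\label{maps}
x\mapsto v^*(1\otimes T(x))v,
\end{equation}
where $v\in\U(M^G)$ and $T:M_c\to B(\cL)$ is unital and completely positive.

Take the net of maps $\Theta(x)=\sum_{a,b=1}^l\Phi(x)_{ab}t_a^*t_b$ given by Fact \ref{inj}. For $x\in M_c$, the averages
\[
\tilde\Theta(x)=\int_K\alpha_g\Theta\alpha_g^{-1}(x)\,dg
\]
converge $\sigma$-weakly to $x$. This is because the maps are contractions, and the orbits of $x$ and of each normal functional are norm compact. So it suffices to approximate one $\tilde\Theta$.

Let $Y=L^2(K)\otimes\bC^l$. Define an equivariant isometry
\[
s:\K\to\K\otimes Y=L^2(K,\K^l),\qquad(s\xi)(g)=(\alpha_g(t_a)\xi)_{a=1}^l .
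\]
Let $T_0(x)\in B(Y)$ be multiplication by the matrix function $g\mapsto\Phi(\alpha_g^{-1}(x))$, with its entries conjugated for $g\notin K_+$. Then $T_0$ is linear, unital and completely positive, and $\tilde\Theta(x)=s^*(1\otimes T_0(x))s$.

By Corollary \ref{typeI} there is an equivariant unitary $W:\cL\otimes Y\to\cL$. The isometry $s'=(1\otimes W)s$ on $\K$ commutes with $M'=C'\otimes1$ and with $G$, so it belongs to $M^G$. With $T(x)=W(1\otimes T_0(x))W^*$, we have
\[
\tilde\Theta(x)=(s')^*(1\otimes T(x))s'.
\]
It remains to approximate $s'$ by unitaries. The factor $B(\ell^2)$ provides projections $r_m\uparrow1$ in $M^G$ with $1-r_m$ equivalent to $1$. The projection $1-s'r_m(s')^*$ dominates $s'(1-r_m)(s')^*$, so it is also equivalent to $1$ in $M^{G_+}$. By Lemma \ref{descent}, $s'r_m$ extends to a unitary $v_m\in M^G$. Then $v_m\to s'$ strongly, which completes this step.

\emph{Step 3: construction of $\pi$.} Let $n$ be a multiple of $d$. The relative commutant of $\pi_0(\A_n)$ in $M$ is a copy of $C\otimes B(\cL)$ with the same action. Apply Step 2 to this copy, and tensor the maps \eqref{maps} with the identity of $\A_n$. Together with the Kaplansky density theorem for $\pi_*$, this gives the following statement. Every contraction $x\in M_c$ is a $\sigma$-weak limit of elements $v^*\pi_0(a)v$, where $a$ is a local contraction and $v\in\U(M^G)$ commutes with $\pi_0(\A_n)$.

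Fix a metric for the $\sigma$-weak topology on the unit ball of $M$. Choose a sequence $(x_j)_{j\ge1}$ in the unit ball of $M_c$ which is dense in that of $M$, and in which each term occurs infinitely often. Put $y_0=1$ and $n_0=0$. Applying the statement above to $y_{j-1}^*x_jy_{j-1}$ and setting $y_j=y_{j-1}v^*$, we find inductively $y_j\in\U(M^G)$, multiples $n_j>n_{j-1}$ of $d$, and contractions $a_j\in\A_{n_j}$ such that
\[
\Ad y_j\circ\pi_0=\Ad y_{j-1}\circ\pi_0\ \text{ on }\A_{n_{j-1}},\qquad\operatorname{dist}\big(x_j,y_j\pi_0(a_j)y_j^*\big)<1/j .
\]
Then $\pi=\lim_j\Ad y_j\circ\pi_0$ is equivariant and has dense range.

\emph{Step 4: the face.} The system is not Gibbs, since $M^{G_+}$ is properly infinite. Suppose that its face $F$ is proper, and take $\ell$ as in Lemma \ref{face}. Consider the GNS representation of an invariant normal state supported by $p_F$. By Lemma \ref{face}(2), all weights $\chi$ of $Z$ in it satisfy $\ell(\chi)\ge0$. But every covariant representation of $M$ has $\R_\Delta$ as a tensor factor, and $\R_\Delta$ contains the weights $n(q-q')$ for all $q,q'\in Q$ and $n\ge1$. Since $\ell$ is not constant on $Q$, this is a contradiction.
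\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
A Gibbs state is fixed by $\Ad w$ for $w\in\U(\A_R^G)$, and hence by $\AInn^G(\A_R)$. So equivalent systems have the same normal Gibbs states. By Proposition \ref{dich} a Gibbs system has only one, which is therefore $G$-invariant. Since $M$ is a factor, $\pi$ is quasi-equivalent to the GNS representation of this state. Conversely, each invariant Gibbs state is a product state, so its GNS representation is a factorial system. This proves (1).

The map in (2) is well defined by Lemma \ref{face} and Remark \ref{gibbsrem}. It is injective by Lemma \ref{recover}, because $\cS_F$ has $\R_F$ as a tensor factor.

For surjectivity, let $e\in\E_F$ be represented by an action on $C$. The half chain with one-site space $V_F$ has polytope $F$ and effective group $G_F$. By Proposition \ref{realize} it has a system $(\tilde M,\tilde\alpha,\tilde\pi)$ with $\tilde M=C\otimes B(\R_F)$ and face $F$. Let $\psi$ be a faithful invariant normal state on $\tilde M$. Let $\kappa:\A_R\to\bigotimes_{k\ge0}B(V_F)$ be the compression by $P_F$ at every site. Take the GNS triple $(\cH,\pi,\Omega)$ of the invariant state $\psi\circ\tilde\pi\circ\kappa$, and put $M=\pi(\A_R)''$.

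We have $p_F\Omega=\Omega$, so $p_F$ has central support $1$. The formula $\kappa(a)\mapsto p_F\pi(a)p_F$ defines a representation of $\bigotimes_kB(V_F)$ on $p_F\cH$, with cyclic vector $\Omega$ and vector state $\psi\circ\tilde\pi$. Hence $p_FMp_F\cong\tilde M$ equivariantly, and $M$ is a factor.

For a face $F'\subsetneq F$, this isomorphism maps $p_{F'}$ to the corresponding projection of $\tilde M$, which is $0$. So the face of $M$ is $F$. Its edge class is $e$, since $\R_F\otimes\R_F\cong\R_F$. A $\pi$-normal Gibbs state would be supported by $p_F$ and would give a normal tracial state on the properly infinite algebra $\tilde M^{G_+}$. So the system is not Gibbs.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}
\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{block} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. If (ii) holds, there is an isomorphism $\theta:M_{\omega_0}\to M_{\omega_1}$ with $\theta\circ\pi_{\omega_0}\circ(\Xi_L\otimes\Xi_R)=\pi_{\omega_1}$. It has the properties in (iii).

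Let $\theta$ be as in (iii). Apply Proposition \ref{powers} to the restrictions of $\theta\circ\pi_{\omega_0}$ and $\pi_{\omega_1}$ to $\A_\varsigma$. We obtain a unitary $v_\varsigma\in M_{\omega_1,\varsigma}$ and a product $\Xi_\varsigma$ of two block automorphisms. Since $M_{\omega_1,L}$ and $M_{\omega_1,R}$ commute,
\[
\pi_{\omega_1}=\Ad(v_Lv_R)\circ\theta\circ\pi_{\omega_0}\circ(\Xi_L\otimes\Xi_R).
\]
This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
A factor is of type I if and only if a non-zero corner of it is. By Theorem \ref{half}, Remark \ref{gibbsrem} and Corollary \ref{typeI}, the classes of factorial type I systems correspond bijectively to the pairs $(F,e)$ with $F$ invariant and $e\in H_F$. For $\omega\in SPG(\A)$ we have $M_\omega\cong M_{\omega,L}\otimes M_{\omega,R}$. So by Theorem \ref{main} the map is well defined and injective on $SPG(\A)/\!\sim$.

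To find its range, take type I systems $\pi_\varsigma:\A_\varsigma\to B(\cL_\varsigma)$ with arbitrary invariants $(F_\varsigma,e_\varsigma)$. Their actions are implemented by projective representations $u_\varsigma$ of $G_\Delta$. The restriction of $u_\varsigma$ to $p_{F_\varsigma}\cL_\varsigma$ implements the edge action. So the class of $u_\varsigma$ is $\Inf(e_\varsigma)$, which proves the formula for $c_{\omega,R}$.

A vector state of $\pi_L\otimes\pi_R$ is invariant exactly when its vector spans an invariant line for $u_L\otimes u_R$. It remains to show that such a line exists if and only if \eqref{glue} holds. An invariant line exhibits the cocycle of $u_L\otimes u_R$ as a coboundary, so the condition is necessary.

Assume \eqref{glue}. After a change of phases, $\K=\cL_L\otimes\cL_R$ is a genuine representation of $G_\Delta$. In particular it is a covariant representation of $B(\cL_R)$. Put $F=F_R$ and choose $\mu\in\Sp\K$. By Fact \ref{groups}(1), there is a multiple $n$ of $\dim V_F$ such that $\mu\otimes(V\otimes\bar V)^{\otimes n}$ contains the trivial representation of $G_+$. Since $\bar V\otimes\det V\cong\Lambda^{d-1}V$, it follows that $\mu\otimes V^{\otimes nd}$ contains $(\det V)^{\otimes n}$. Consider the one-dimensional representation
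\[
\chi=(\det V)^{\otimes n}\otimes(\det\bar V_F)^{\otimes(nd/\dim V_F)}
\]
of $G$. By Theorem \ref{spec},
\[
\chi|_{G_+}\in\Sp\big((V\otimes\bar V_F)^{\otimes nd}\otimes\K\big)=\Sp\K .
\]
So $\bar\chi\otimes\K$ has non-zero $G_+$-fixed vectors. If $G\ne G_+$, the remaining elements act on these vectors by an anti-linear involution, and such an involution has a non-zero fixed vector. Thus $\bar\chi\otimes\K$ has a non-zero $G$-fixed vector, and $\K$ has an invariant line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
The quadruple $(\Delta,c^{-1},\Delta,c)$ has index $c$. If $\Delta$ is the only invariant face, there are no other quadruples. If $F$ is a proper invariant face, then $(F,1,F,1)$ and $(\Delta,1,\Delta,1)$ are different classes with the same index.

Let $G=G_+$. Then there is no proper invariant face exactly when $\Delta$ is a point, that is, when $Z$ has trivial image in $G_\Delta$. An invariant vector in the Lie algebra of $G_\Delta$ lifts, by averaging, to an invariant vector in the Lie algebra of $G$. So the image of $Z$ is the identity component of the center of $G_\Delta$. It is trivial exactly when this center is finite.
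\end{proof}

\begin{proof}[Proof of Theorem \ref{haag}]
The map is well defined by Theorem \ref{main} and Lemma \ref{face}. Suppose that $\omega_0,\omega_1\in HG(\A)$ have the same right edge class. By Lemma \ref{recover} there is an equivariant isomorphism $M_{\omega_0,R}\to M_{\omega_1,R}$. The commutants $M_{\omega_i,L}$ are infinite factors by Proposition \ref{dich}, so this isomorphism is spatial (Fact \ref{vn}). We may therefore assume that the two states have the same GNS space and the same algebras $M_R$ and $M_L=M_R'$. Their canonical representations $u_0,u_1$ of $G_\Delta$ then induce the same action on $M_R$.

It follows that $\Ad(u_0\oplus u_1)$ preserves the diagonal copy of $M_R$, and hence its commutant $N=\Mat_2(M_L)$. Let $f_0,f_1$ be the diagonal matrix units. The corner $f_iNf_i$ is the left system of $\omega_i$, so $f_i$ is properly infinite in $N^{G_+}$.

Let $\cH$ be a covariant representation of $N$. The finite-dimensional $G_+$-invariant subspaces $X\subset f_1Nf_0$ have $\sigma$-weakly dense span, so the spaces $Xf_0\cH$ have dense span in $f_1\cH$. Each $X$ is a representation of $G_{\Delta,+}$. By Theorem \ref{spec},
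\[
\Sp(f_1\cH)\subset\Sp(\R_\Delta\otimes f_0\cH)=\Sp(f_0\cH).
\]
The reverse inclusion holds by symmetry. Lemma \ref{compare} now gives $v\in\U(M_L)$ with $vu_0(g)=u_1(g)v$ for all $g$. So $\Ad v$ satisfies Theorem \ref{main}(iii), and $\omega_0\sim\omega_1$.

For surjectivity, let $G_\Delta$ act on an injective factor $C$. Represent $C$ on the GNS space $\cH_C$ of a faithful invariant normal state. On $\R_\Delta\otimes\cH_C\otimes\R_\Delta$ consider
\[
M_L=B(\R_\Delta)\otimes C'\otimes1,\qquad M_R=1\otimes C\otimes B(\R_\Delta).
\]
These factors are commutants of each other. By Proposition \ref{realize}, applied to $C'$ and $C$, they are half-chain systems for $\A_L$ and $\A_R$ which have face $\Delta$ and are not Gibbs. Together they define an irreducible representation of $\A$. The Hilbert space has an invariant unit vector. Its vector state belongs to $HG(\A)$ and has the prescribed edge class.
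\end{proof}

\appendix
\section{Basic Notation}\label{notation}
Hilbert spaces are separable, and von Neumann algebras have separable preduals. Tensor products of von Neumann algebras are spatial. Representations of groups are strongly continuous, actions on von Neumann algebras are pointwise $\sigma$-weakly continuous, and Haar measures are normalized. Two actions are conjugate if there is an equivariant $*$-isomorphism between them.

We write $B(\cH)$ for the bounded operators on $\cH$, $\Mat_l$ for the $l\times l$ matrices, $\U(\cdot)$ for unitary groups, and $\Ad v(x)=vxv^*$. The unitary group of a von Neumann algebra carries the strong topology. Fixed point algebras are denoted by $M^G$; they are real algebras when $G\ne G_+$. Equivalence of projections is that of Murray and von Neumann.

For a finite-dimensional representation $X$, the conjugate is $\bar X$ and the top exterior power is $\det X$. On multiplicity spaces such as $\ell^2$ and $\bC^l$, the group $G_+$ acts trivially and the other elements act by complex conjugation.

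\section{Facts from the literature}\label{facts}
\begin{fact}\label{groups}
\begin{enumerate}
\item[(1)] For an invariant face $F$, every irreducible representation of $G_{F,+}$ occurs in $(V_F\otimes\bar V_F)^{\otimes n}$ for all large $n$.
\item[(2)] A character $G_+\to\bT$ which is trivial on $Z$ has finite order.
\end{enumerate}
\end{fact}
\begin{proof}
(1) The representation $V_F\otimes\bar V_F$ is faithful and self-conjugate, and it contains the trivial representation. Apply \cite[Section III.4]{BtD}.

(2) The differential of the character is invariant under the adjoint action. Averaging over this action projects the Lie algebra of $G_+$ onto that of $Z$. So the differential vanishes, and the character factors through the finite group of components.
\end{proof}

\begin{fact}[\cite{Ma,Pa}]\label{proj}
Every action of $G_F$ on $B(\cL)$ is implemented by a Borel projective representation, which is unique up to phases. Every Borel $2$-cocycle arises in this way. A projective representation with trivial cocycle is continuous. Projective representations of $G_{F,+}$ are direct sums of finite-dimensional irreducible ones.
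\end{fact}

\begin{fact}[{\cite[Chapters 6 and 7]{KR}}]\label{vn}
Properly infinite projections with the same central support are equivalent. In a finite factor, projections of equal trace are equivalent. A von Neumann algebra is properly infinite if and only if it has no normal tracial state. An isomorphism between factors with infinite commutants is spatial.
\end{fact}

\begin{fact}[\cite{C2,BO}]\label{inj}
Weak closures of UHF algebras are injective. Injectivity passes to corners, commutants and tensor products with $B(\cH)$. The identity map of an injective factor $M$ is the pointwise $\sigma$-weak limit of a net of maps
\[
\Theta(x)=\sum_{a,b=1}^l\Phi(x)_{ab}\,t_a^*t_b,
\]
where $\Phi:M\to\Mat_l$ is unital and completely positive, $t_a\in M$, and $\sum_at_a^*t_a=1$.
\end{fact}
The last statement is semidiscreteness, which gives $\Theta=\Psi\circ\Phi_0$ with unital completely positive maps through some $\Mat_k$. Write the Choi matrix of $\Psi$ as $t^*t$ with $t\in\Mat_k(M)$. The entries of $t$ and the map $\Phi=1_k\otimes\Phi_0$ give the displayed form.

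\begin{fact}\label{ind}
\begin{enumerate}
\item[(1)] \textup{(\cite[Section 10]{T})} Let $G=G_+$ act on $M$, ergodically on the center. Then the center is $L^\infty(G/H)$ for a closed subgroup $H$. There is an action $\beta$ of $H$ on a factor $M^\circ$ such that $M$ is equivariantly isomorphic to
\[
\{f\in L^\infty(G)\otimes M^\circ: f(\,\cdot\,h)=\beta_h^{-1}(f(\cdot))\text{ for all }h\in H\},
\]
on which $G$ acts by left translation.
\item[(2)] \textup{(\cite[Part II]{D}, \cite[Chapter 14]{KR})} Representations of separable $C^*$-algebras and of $G_+$ which commute with the diagonal algebra of a direct integral are decomposable. For decomposable von Neumann algebras containing the diagonal algebra, commutants, countable intersections and the algebras generated by countable families are computed fiberwise. Two projections in such an algebra which are equivalent in almost every fiber are equivalent.
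\end{enumerate}
\end{fact}

\end{document}
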